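\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\lsp}{span}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Simplicity without the gauge action]
{Simplicity and pure infiniteness of generalized Cuntz algebras,
without the gauge action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fowler proved that the Cuntz algebra of a discrete product system of
finite-dimensional Hilbert spaces is simple and purely infinite when
the fibers have distinct dimensions. We give a short proof which
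obtains both conclusions at once, from linear algebra in the fibers
and the functional calculus. It uses no gauge action, no conditional
expectation, and no UHF subalgebra.
\end{abstract}
\maketitle

\section*{Introduction}

If $n\ge2$ isometries have range projections which sum to the identity,
then their linear span is a Hilbert space $H$, and their products span
copies of the tensor powers of $H$. Cuntz \cite{cun} showed that the
$C^*$-algebra $\Oo_n$ they generate is simple and purely infinite.
Fowler \cite{fowler} replaced the tensor powers by the fibers of a
product system $E$ of finite-dimensional Hilbert spaces, a discrete
version of a notion due to Arveson \cite{arv}. His main result
\cite[Theorem~3.1]{fowler} is that the resulting algebra $\Oo_E$ is
again simple and purely infinite, provided that distinct fibers have
distinct dimensions.

Fowler's proof follows the usual plan for such theorems. He shows that
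the monomials $xy^*$ span a dense subalgebra, averages over a gauge
action to get a faithful conditional expectation, and identifies its
range with a simple inductive limit of matrix algebras. A semigroup of
endomorphisms and a calculation with orthonormal bases then supply
projections which are used to push the expectation down to every
quotient. This gives simplicity, and a second argument, adapted from
\cite{bprs}, gives pure infiniteness. The expectation and the UHF
algebra also underlie the later work of Davidson and Yang \cite{dy} on
rank~2 graphs with one vertex, which correspond to special product
systems over $\NN^2$.

In this note we replace that plan by two observations. First, label
the fibers by their dimensions, so that each word in the generators
and their adjoints has a rational degree. An element of degree $q$
multiplies some fiber of dimension $n$ into the fiber of dimension
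$qn$. Hence it has a null vector if $q<1$ and an eigenvector if $q=1$,
and this lets us compress $c^*c$ to a scalar for any polynomial $c$ in
the generators and their adjoints. The scalar is at least
$\norm c^2/k^2$, where $k$ is the number of degrees in $c$. Second,
the loss of $k^2$ does no harm when $c$ is a high power $b^N$: then $k$
grows only polynomially in $N$, while norms grow exponentially.

Several ingredients have earlier sources. Removing unwanted terms one
after another by a dimension count is Fowler's idea
\cite[Lemma~3.3]{fowler}, and he too uses an eigenvector to prove pure
infiniteness. The view of homogeneous elements as operators between
fibers is due to Doplicher and Roberts \cite{dr} for $\Oo_n$, and was
developed for product systems in \cite{ks,am}. Proving both
conclusions by factoring $1$ through a given element goes back to
\cite{cun}. Comparing the norm of a power with the size of its support
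is a familiar device for group algebras; see for example \cite{hul}.
What we add is that the operator viewpoint turns Fowler's calculation
into the rank-nullity theorem, and that the growth argument then makes
the expectation and the structure of its range unnecessary. No result
from these papers is used in the proof.

Section~\ref{section:reps} recalls the definitions.
Section~\ref{section:homogeneous} contains the linear algebra, and in
Section~\ref{section:main} we prove Fowler's theorem
(Theorem~\ref{theorem:main}).

\section{Product systems and their Cuntz algebras}\label{section:reps}

Let $P$ be a semigroup with identity $e$. A \emph{product system} of
finite-dimensional Hilbert spaces over $P$ is a disjoint union $E$ of
nonzero finite-dimensional Hilbert spaces $E_s$, $s\in P$, with
$\dim E_e=1$, carrying an associative multiplication which induces
unitaries $E_s\otimes E_t\to E_{st}$. It has an identity $1\in E_e$.
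A \emph{Cuntz representation} is a multiplicative map $\phi$ from $E$
to a $C^*$-algebra such that
\[
\phi(y)^*\phi(x)=(x\mid y)\phi(1)
\qquad\text{and}\qquad
\sum_{f\in\Bb}\phi(f)\phi(f)^*=\phi(1)
\]
whenever $x,y\in E_s$ and $\Bb$ is an orthonormal basis for $E_s$.
These relations give $\phi(x)=\sum_{f\in\Bb}(x\mid f)\phi(f)$, so
$\phi$ is linear on each fiber. The $C^*$-algebra $\Oo_E$ is generated
by a universal Cuntz representation $i_E$, and has identity $i_E(1)$.
It is nonzero exactly when $E$ has a nonzero Cuntz representation.

From now on we assume that $\Oo_E\ne\{0\}$ and that
$s\mapsto\dim E_s$ is injective. The set $D:=\{\dim E_s:s\in P\}$
contains $1$ and is closed under multiplication, and injectivity
allows us to define
\[
H_n:=i_E(E_s)\qquad\text{for $n=\dim E_s\in D$.}
\]
Each $H_n$ is an $n$-dimensional Hilbert space, and
\begin{align}
y^*x&=(x\mid y)1
  &&\text{for $x,y\in H_n$,}\label{eq:inner}\\
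\textstyle\sum_{f\in\Bb}ff^*&=1
  &&\text{for every orthonormal basis $\Bb$ of $H_n$,}\label{eq:cuntz}\\
\lsp H_mH_n&=H_{mn}
  &&\text{for $m,n\in D$.}\label{eq:product}
\end{align}
All we shall use about $\Oo_E$ is that it is generated by subspaces
with these properties. By a \emph{unit vector} we mean a unit vector
in one of the spaces $H_n$. Unit vectors are isometries, and a product
of unit vectors is a unit vector.

\section{Homogeneous elements}\label{section:homogeneous}

For $x\in H_m$, call $x$ a \emph{letter} of degree $m$, and $x^*$ a
\emph{starred letter} of degree $1/m$. A \emph{word} is a finite
product of letters of either kind, and its degree is the product of
their degrees. For $q$ in the group of fractions $\{m/n:m,n\in D\}$,
let $\Aa_q\subseteq\Oo_E$ be the linear span of the words of degree
$q$. We call its elements \emph{homogeneous of degree $q$}. Since
\[
\Aa_q\Aa_{q'}\subseteq\Aa_{qq'}
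\qquad\text{and}\qquad
\Aa_q^*=\Aa_{1/q},
\]
the finite sums of homogeneous elements form a dense
${}^*$-subalgebra $\Aa$ of $\Oo_E$. (We do not need to know that the
sum of the spaces $\Aa_q$ is direct.)

\begin{prop}\label{prop:fibers}
For every $c\in\Aa_q$ there exists $n\in D$ such that $qn\in D$ and
$cH_n\subseteq H_{qn}$.
\end{prop}

\begin{proof}
For $x\in H_m$ and $l\in D$, \eqref{eq:product} and \eqref{eq:inner}
give
\[
xH_l\subseteq H_{ml}
\qquad\text{and}\qquad
x^*H_{ml}=\lsp\,(x^*H_m)H_l\subseteq H_l.
\]
Write $c$ as a linear combination of words of degree $q$. Let $n$ be
the product which has one factor $m$ for each occurrence in these
words of a starred letter of degree $1/m$. Apply any one of the words
to $H_n$, a letter at a time. Each starred letter cancels its own
factor of $n$, so the subscript stays in $D$, and it ends at $qn$.
\end{proof}

\begin{cor}\label{cor:vectors}
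\textup{(1)} If $c\in\Aa_q$ and $q<1$, then $cv=0$ for some unit
vector $v$.

\textup{(2)} If $h\in\Aa_1$ is positive, then $hv=\norm h v$ for some
unit vector $v$.
\end{cor}

\begin{proof}
(1) Left multiplication by $c$ maps some $H_n$ linearly into $H_{qn}$,
which has smaller dimension.

(2) Left multiplication by $h$ maps some $H_n$ into itself. It is a
positive operator there, because $(hx\mid x)1=x^*hx\ge0$. Choose an
orthonormal basis $\Bb$ of $H_n$ with $hf=\lambda_ff$ and
$\lambda_f\ge0$ for $f\in\Bb$. By \eqref{eq:cuntz} we have
$h=\sum_{f\in\Bb}\lambda_fff^*$. The $ff^*$ are mutually orthogonal
nonzero projections, so $\norm h=\max_f\lambda_f$.
\end{proof}

\section{Pure infiniteness and simplicity}\label{section:main}

A simple $C^*$-algebra is \emph{purely infinite} if each of its nonzero
hereditary $C^*$-subalgebras contains an infinite projection.

\begin{theorem}[Fowler]\label{theorem:main}
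Suppose $P$ is a submonoid of a countable abelian group, and $E$ is a
product system of finite-dimensional Hilbert spaces over $P$ which has
a nonzero Cuntz representation. Suppose $s\mapsto\dim E_s$ is
injective. Then for every nonzero positive $a\in\Oo_E$ there exists
$z\in\Oo_E$ with $z^*az=1$. Consequently $\Oo_E$ is simple, and it is
purely infinite unless $P=\{e\}$.
\end{theorem}

The case $P=\{e\}$, in which $\Oo_E=\CC$, is tacitly excluded in
\cite{fowler}. The proof rests on the following Lemma.

\begin{lemma}\label{lemma:compress}
If $c$ is a sum of $k$ homogeneous elements of distinct degrees, then
there are a unit vector $w$ and a number $\lambda\ge\norm c^2/k^2$
such that $w^*c^*cw=\lambda1$.
\end{lemma}

\begin{proof}
Write $c=c_1+\dots+c_k$ in order of increasing degree. Then
\[
c^*c=h+\sum_{l=1}^M(g_l+g_l^*),
\]
where $h:=\sum_ic_i^*c_i\in\Aa_1$, and where $g_1,\dots,g_M$ are the
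products $c_j^*c_i$ with $i<j$. Each $g_l$ is homogeneous of degree
less than $1$. Put $\lambda:=\norm h$, so that
$\lambda\ge\max_i\norm{c_i}^2\ge\norm c^2/k^2$.

By Corollary~\ref{cor:vectors}(2) there is a unit vector $w_0$ with
$w_0^*hw_0=\lambda1$. Suppose the unit vector $w_{l-1}$ has been
chosen. Then $w_{l-1}^*g_lw_{l-1}$ has the same degree as $g_l$, so by
Corollary~\ref{cor:vectors}(1) it annihilates a unit vector $v_l$. Put
$w_l:=w_{l-1}v_l$, so that $w_l^*g_lw_l=0$.

Let $w:=w_M$. For each $l\ge0$ we have $w=w_lu$ for some isometry $u$.
Hence $w^*hw=\lambda1$, and $w^*g_lw=0$ for $1\le l\le M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We may assume that $\norm a=4$. By approximating $a^{1/2}$, choose a
self-adjoint $b\in\Aa$ with $\norm{a-b^2}\le1$. Then
$\norm b^2\ge3$ and $a\ge b^2-1$. Let $N\ge1$. Since
$t^N(t-2)\ge-2^{N+1}$ for all $t\ge0$, the functional calculus for
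$b^2$ gives
\begin{equation}\label{eq:power}
b^Nab^N\ \ge\ b^{2N}+b^{2N}(b^2-2)\ \ge\ b^{2N}-2^{N+1}.
\end{equation}

Say $b$ is a sum of homogeneous elements of degrees $q_1,\dots,q_r$.
Then $b^N$ is a sum of homogeneous elements of degrees
$q_1^{j_1}\dotsm q_r^{j_r}$ with $0\le j_i\le N$, and there are at
most $(N+1)^r$ such degrees. Also
$\norm{b^N}^2=\norm b^{2N}\ge3^N$. Collect terms of equal degree,
apply Lemma~\ref{lemma:compress} to $c=b^N$, and compress
\eqref{eq:power} by the resulting isometry $w$. We obtain
\[
y:=w^*b^Nab^Nw\ \ge\ \Bigl(\frac{3^N}{(N+1)^{2r}}-2^{N+1}\Bigr)1.
\]
For large $N$ the scalar on the right is strictly positive. Then $y$
is invertible, and $z:=b^Nwy^{-1/2}$ satisfies $z^*az=1$.

A nonzero ideal contains a nonzero positive element, and therefore
contains $1$. Thus $\Oo_E$ is simple. Now suppose $P\ne\{e\}$. Then
$D$ contains some $n\ge2$, and by \eqref{eq:cuntz} a unit vector in
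$H_n$ is a nonunitary isometry, so $1$ is infinite. Given a nonzero
hereditary $C^*$-subalgebra $C$, choose a nonzero positive $a\in C$
and $z\in\Oo_E$ with $z^*az=1$. Then $u:=a^{1/2}z$ is an isometry with
$uu^*\le\norm z^2a$. So the projection $uu^*$ lies in $C$, and it is
infinite because it is equivalent to $1$.
\end{proof}

\begin{remark}
Taking $P=\NN$ and $E_j=(\CC^n)^{\otimes j}$ with $2\le n<\infty$
gives a proof of Cuntz's theorem on $\Oo_n$. As the universal property
played no part, the argument applies directly to any nonzero
$C^*$-algebra generated by $n$ isometries whose range projections sum
to~$1$.
\end{remark}

\end{document}
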